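\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{main}{\textsc{Main Theorem}}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\title[Incompressibility of leaves in Milnor tubes]
{Incompressibility of the leaves of singular holomorphic foliations in Milnor tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the incompressibility theorem of Mar\'{\i}n and
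Mattei. For a non-dicritical germ of holomorphic foliation of $(\C^2,0)$ with
no saddle-node in its reduction, the union $S$ of the separatrices has a
neighbourhood $U$ such that all the leaves of $U\setminus S$ are
$\pi_1$-injective. The proof shows that any sufficiently thin Milnor tube can
serve as $U$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Consider a holomorphic $1$-form $\omega$ with an isolated zero at the origin of
$\C^2$, and the foliation $\F$ that it defines. A \textbf{separatrix} is an
irreducible germ of invariant curve through $0$. There is at least one
\cite{CS}, and we assume that $\F$ is \textbf{non-dicritical}: there are only
finitely many. Write $S$ for their union and $f$ for a reduced equation of $S$.
We work in an open \textbf{Milnor ball} $\BB$ centred at $0$. This means that
$f$ and $\omega$ are holomorphic near $\overline\BB$ and that, in
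$\overline\BB$, the curve $S\setminus\{0\}$ is smooth, transverse to the spheres
centred at $0$, and free of zeros of $\omega$.

Put
\[
T_\eta:=\BB\cap\{|f|<\eta\},\qquad T_\eta^*:=T_\eta\setminus S .
\]
For small $\eta_0$, the function $f$ makes $T^*_{\eta_0}$ a fibre bundle over a
punctured disc \cite{Mi}, and $T_{\eta_0}$ is then called a \textbf{Milnor
tube}. Because the base is aspherical, the fibres are \textbf{incompressible}:
their fundamental groups inject into that of the ambient space. Mar\'{\i}n and
Mattei \cite{MM1} discovered that this property of the foliation $df=0$ extends
to foliations without first integral.

Let $E$ be the minimal composition of blow-ups that reduces the singularities of
$\F$ \cite{Sei,MaMo}. One calls $\F$ a \textbf{generalized curve} when $E^*\F$
has no saddle-node, that is, when both eigenvalues are non-zero at each of its
singular points.

\begin{main}
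Assume that $\F$ is a non-dicritical generalized curve, and fix a Milnor tube
$T_{\eta_0}$. For every sufficiently small $\eta>0$, the neighbourhood
$U:=T_\eta$ of $S$ in $T_{\eta_0}$ has the following properties:
\begin{enumerate}
\item the natural map $\pi_1(U\setminus S)\to\pi_1(T_{\eta_0}\setminus S)$ is
bijective;
\item for each leaf $L$ of $\F_{|U\setminus S}$, the natural map
$\pi_1(L)\to\pi_1(U\setminus S)$ is injective;
\item $U$ contains all sufficiently thin Milnor tubes.
\end{enumerate}
\end{main}

The existence of some $U$ with these properties is the main theorem of
\cite{MM1}, where the singular points with real irrational ratio of eigenvalues
are also required to be linearizable. Teyssier \cite{Te} removed this
requirement. He also allowed certain saddle-nodes, and showed by examples that
they cannot all be allowed. Dicritical foliations are treated in \cite{MM2}. The
survey \cite{MMS} describes the related results on transversals and monodromy,
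which we do not consider. To our knowledge it has not been observed that the
Milnor tubes themselves will do, nor that leaves are also incompressible in
small round balls (\ref{balls}).

The proofs in \cite{MM2,Te} rest on the construction of \cite{MM1}. There $U$ is
assembled from blocks whose boundaries are shaped to fit a foliated Van Kampen
theorem. To keep the right shape from one block to the next, one has to trim the
boundaries and estimate their ``rugosity''. At a resonant saddle this uses
sectorial normal forms and the asymptotics of the Dulac map.

We construct no such neighbourhood. By the maximum principle, a loop in a leaf
of $T_\eta^*$ contracts in that leaf as soon as it contracts in the leaf of a
larger domain. We may therefore let $|f|$ grow while we contract the loop,
provided it stays small. Each elementary move replaces a bound $t$ for $|f|$ by
$t^\alpha$. The number of moves is unbounded, but we show that only a bounded
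number of these losses can accumulate. The only estimates needed are Gronwall's
inequality and an elementary one for the flow of a real saddle.

Several ingredients are borrowed. The division into blocks, the collars, and the
tiling of the orbifold covering of a component by a tree of plaques come from
\cite{MM1}; we prove what we need about them. Collars were used at
non-linearizable irrational saddles in \cite{Te}. Confining discs in leaves by
the maximum principle is a classical device for foliations of Stein manifolds,
cf.\ \cite{Il}. The removal of excursions is modelled on the reduction of words
in an amalgam \cite{Ser}.

Section 1 contains the maximum principle. In Section 2 we divide a fixed
plumbing neighbourhood into blocks. Section 3 derives the Main Theorem from a
statement about a single block (\ref{blockthm}). That statement is proved in
Sections 4 and 5, one for each kind of block.

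\section{Leafwise homotopies}

\subsection{Height and control}
The \textbf{leaves of a subset} $A$ of a foliated manifold are the components of
$A$ for the leaf topology; singular points belong to no leaf. A path or a
homotopy is \textbf{leafwise} if it takes place in one leaf. Homotopies of paths
fix the endpoints.

Fix two more balls $\BB_1,\BB_2$ with $\BB\Subset\BB_1\Subset\BB_2$, so close to
$\BB$ that they are still Milnor balls. The \textbf{height} of a subset $A$ of
$\BB_2\setminus S$ is
\[
\|A\|:=\sup_A|f| .
\]
We use the same notation for points and paths, and in covering spaces. A
statement about \textbf{low} points or paths is asserted for all those whose
height is less than some positive constant.

\begin{defin}
A set $A(m)$, assigned to each low point $m$ of some region, is
\textbf{controlled} if there is $\alpha>0$, independent of $m$, such that
$\|A(m)\|\le\|m\|^\alpha$ for all low $m$.
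\end{defin}

A bound $C\|m\|^\beta$ with $\beta>0$ is enough for this. A fixed number of
controlled constructions, performed one after another, is again controlled.

\subsection{The maximum principle}

\begin{lema}\label{max}
Let $u$ be a continuous plurisubharmonic function on $\BB_2$, let $L'$ be a leaf
of $\BB_2\setminus S$, and let $L$ be a component of $L'\cap\{u<0\}$. Then
$\pi_1(L)\to\pi_1(L')$ is injective.
\end{lema}

\begin{proof}
The universal covering of $L'$ carries non-constant holomorphic functions, so it
is homeomorphic to the plane. The pull-back $v$ of $u$ to it is subharmonic. If
$v<0$ on a Jordan curve, then $v<0$ on the disc bounded by this curve. Hence the
components of $\{v<0\}$ are simply connected. A loop of $L$ that contracts in
$L'$ lifts to a loop in one of these components, and therefore contracts in $L$.
\end{proof}

\section{Decomposition into blocks}

\subsection{The divisor and its plumbing}
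Let $\cD:=E^{-1}(S\cap\overline\BB_1)$. Its components are the exceptional
ones, which are spheres, and the strict transforms of the separatrices, which
are closed discs. Its singular points are the \textbf{corners}, and the
\textbf{valence} of a component is the number of corners on it. We use three
classical facts about non-dicritical generalized curves.

\begin{enumerate}[(R1)]
\item \cite{Sei,MaMo} The curve $\cD$ is invariant, it has normal crossings, and
its dual graph is a tree. The singular points of $E^*\F$ on $\cD$ are the
corners. At each of them there are coordinates in which $\cD=\{xy=0\}$ and the
foliation is generated by
\[
X=x\,\partial_x+y\,g(x,y)\,\partial_y,\qquad \lambda:=g(0,0)\notin\Q_{\ge0}.
\]
If $\lambda\in\R_{>0}$ the corner is a \textbf{node}, and by Poincar\'e's
linearization theorem we can and do take $g\equiv\lambda$.
\item \cite{CS} Call $\lambda$ the index of $\{y=0\}$ at this corner, and
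$1/\lambda$ that of $\{x=0\}$. The holonomy of $\{y=0\}$ around the corner has
derivative $e^{2i\pi\lambda}$. The indices of an exceptional component add up to
its self-intersection.
\item \cite{CLS} The map $E$ is the minimal embedded resolution of $S$. In
particular, an exceptional component of valence at most $2$ has
self-intersection at most $-2$.
\end{enumerate}

Rescale the coordinates so that the bidiscs $\{|x|\le1,\,|y|\le1\}$ are small
and pairwise disjoint. At a corner that is not a node we have
$\lambda\notin\R_{\ge0}$, so we may assume that, for some $\tau\in\C$,
\begin{equation}\label{saddle}
\re\tau>0>\re(\tau g)\quad\text{on the closed bidisc.}
\end{equation}

For each component $D$, let $\Sigma_D$ be the compact planar surface obtained by
removing from $D$ the interiors of the bidiscs. As in the usual plumbing
construction \cite{Mu}, choose a $C^\infty$ tubular neighbourhood of $\Sigma_D$,
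fibred in open discs by a projection $\pi_D$. Over a boundary circle
$\{|x|=1,\,y=0\}$ it is to be the set $\{|x|=1,\,|y|<1\}$, with $\pi_D=x$
nearby, and symmetrically for the other axis. Elsewhere we take these
neighbourhoods thin. They are then pairwise disjoint, they meet the bidiscs only
in the sets just described, and their fibres are transverse to the foliation.

Now remove the divisor. We obtain a bundle of punctured discs
$\pi_D:P_D\to\Sigma_D$ for each $D$ and, for each corner $s$, a set
\[
K_s:=\{|x|\le1,\ |y|\le1,\ 0<|xy|<1\}.
\]
We call $P_D$ and $K_s$ the \textbf{pieces}. The sets $P_D\cap K_s$, $s\in D$,
are their \textbf{faces}. They are pairwise disjoint and transverse to the
leaves, and each has fundamental group $\Z^2$. Through $E$ we regard the union
$N$ of the pieces as a subset of $\BB_2\setminus S$. It is fixed from now on. By
compactness,
\begin{equation}\label{inN}
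T_\eta^*\subset N\quad\text{for small }\eta .
\end{equation}

Up to a factor bounded above and below, $|f|$ equals $|x|^a|y|^b$ on $K_s$, with
$a,b\ge1$, and equals a positive power of the distance to $D$ on $P_D$. As $D$
is invariant, Gronwall's inequality gives the following.

\begin{obs}\label{lift}
A path of bounded length in $\Sigma_D$ has a unique leafwise lift starting at
any low point above its origin, and this lift is controlled. In particular,
above a closed disc smoothly mapped to $\Sigma_D$, every low point lies on a
unique leafwise section, which is controlled.
\end{obs}

\subsection{Collars}
A \textbf{collar} is a piece $K_s$ with $s$ not a node, or a piece $P_D$ with
$D$ exceptional of valence $2$. It has two faces, and the inclusion of either is
a homotopy equivalence.

\begin{lema}\label{collar}
A collar carries a smooth real vector field, tangent to the leaves and
transverse to the faces, for which the orbit of every low point is a controlled
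compact arc going from one face to the other.
\end{lema}

\begin{proof}
For $P_D$, lift the radial field of the annulus $\Sigma_D$ and use (\ref{lift}).
For $K_s$, take the flow of $\tau X$ in real time, and put $\xi=-\log|x|$ and
$\zeta=-\log|y|$. By (\ref{saddle}), $\dot\xi$ is a negative constant and
$1/k\le-\dot\zeta/\dot\xi\le k$ for some constant $k\ge1$. So the orbit reaches
$\xi=0$ in finite positive time, and $\zeta=0$ in finite negative time. The
quantity $\xi+k\zeta$ does not decrease as we move forwards, and $k\xi+\zeta$
does not decrease as we move backwards. Hence $\xi+\zeta$ is always at least
$1/k$ times its initial value. In other words $|xy|\le|x_0y_0|^{1/k}$ along the
orbit of $(x_0,y_0)$.
\end{proof}

\subsection{Dead branches}
A \textbf{dead branch} is a maximal chain $D_1,\dots,D_k$ of exceptional
components in which $D_1$ has valence $1$ and the others have valence $2$. It is
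attached to one further component $D=D_{k+1}$, which has valence at least $3$.
Indeed, $D$ would otherwise be a strict transform and the chain would be all of
$E^{-1}(0)$. This is excluded by (R3), since the last blow-up creates a curve of
self-intersection $-1$. Put $s_i=D_i\cap D_{i+1}$ and
\[
V:=P_{D_1}\cup K_{s_1}\cup\dots\cup P_{D_k}\cup K_{s_k},\qquad W:=V\cap P_D .
\]
We call $V$ a \textbf{cap}.

\begin{lema}\label{cap}\mbox{}
\begin{enumerate}[(i)]
\item The leaf of $V$ through a low point is a controlled closed disc, which
meets $W$ exactly along its boundary circle.
\item The map $\pi_1(W)\to\pi_1(V)$ is onto, and any of these circles generates
its kernel.
\item These circles all cover $\pi_D(W)$ with the same degree $p$, and $p\ge2$.
\end{enumerate}
\end{lema}

\begin{proof}
We prove (i) and (ii) by adding the pieces one at a time, the role of $W$ being
played by the last face. They hold for $P_{D_1}$ by (\ref{lift}), because
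$\Sigma_{D_1}$ is a disc. Each later piece is a collar. The orbits
(\ref{collar}) issuing from the boundary of a low disc sweep out a controlled
annulus, which extends the disc up to the new face. Every low point of the
collar lies on such an annulus, as one sees by following its orbit to the old
face. This preserves (i). It preserves (ii) as well, since both faces are
homotopy equivalent to the collar.

By (ii), the degree $p\ge1$ does not depend on the circle. Let $\lambda_i$ be
the index of $D_{i+1}$ at $s_i$, and put $\lambda_0=0$. By (R2) and (R3),
\[
\lambda_{i-1}+1/\lambda_i=D_i\cdot D_i\le-2\qquad(1\le i\le k),
\]
so $-1<\lambda_i<0$ by induction. The holonomy of $D$ around $s_k$ is therefore
not the identity, and $p\ne1$.
\end{proof}

\subsection{Blocks and walls}\label{blocks}
We group the pieces into \textbf{blocks} of two kinds.
\begin{itemize}
\item For each component $D$ outside the dead branches, the \textbf{Seifert
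block} $\B_D$ is the union of $P_D$ and the caps attached to it.
\item For each corner $s$ outside the dead branches, $K_s$ is a \textbf{corner
block}.
\end{itemize}
A face shared by two blocks is a \textbf{wall}. The blocks and the walls are the
vertices and the edges of a finite tree. As its root we choose the block of one
strict transform. The \textbf{depth} of a block is its distance to the root.
Every block but the root has one \textbf{upper wall}, which leads towards the
root. All other walls of a block are its \textbf{lower walls}.

Consider a Seifert block $\B_D$, and let $c_0,\dots,c_n$ be the boundary circles
of $\Sigma_D$; here $n\ge1$. We take for $c_0$ the circle under the upper wall
or, for the root, the circle in $\partial\BB_1$. For $j\ge1$, let $p_j$ be the
integer given by (\ref{cap}) if a cap is attached over $c_j$, and let
$p_j=\infty$ otherwise. Write
$\pi_1(\Sigma_D)=\langle a_0,\dots,a_n\mid a_0\cdots a_n=1\rangle$, where $a_j$
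goes around $c_j$. Adding the relations $a_j^{p_j}=1$ for the finite $p_j$ gives
the free product
\[
G=\langle a_1\rangle*\dots*\langle a_n\rangle
\]
of cyclic groups of orders $p_1,\dots,p_n\ge2$. If $n=1$ there is no cap, so
$p_1=\infty$. If $n\ge2$, the word $a_1\cdots a_n$ is cyclically reduced of
length $n$. In both cases
\begin{equation}\label{infinite}
a_0\text{ has infinite order in }G .
\end{equation}

By Van Kampen's theorem and (\ref{cap}), $\pi_1(\B_D)$ is the quotient of
$\pi_1(P_D)$ by one relator for each cap, and this relator projects to
$a_j^{p_j}$. Thus $\pi_D$ induces a morphism $\pi_1(\B_D)\to G$.

\begin{lema}\label{walls}
Each wall is incompressible in the two blocks that contain it.
\end{lema}

\begin{proof}
For a corner block the inclusion is a homotopy equivalence. Take a loop in a
wall $\pi_D^{-1}(c_j)$ that contracts in $\B_D$. Since $a_j$ has infinite order
in $G$, the loop has degree zero over $c_j$. So it is homotopic in the wall to a
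multiple of a circle in a fibre. The integral of $df/f$ vanishes on the loop but
not on this circle, so the multiple is zero.
\end{proof}

The factors of an amalgam over injective morphisms embed in it
\cite[Chapter~I]{Ser}. Hence the blocks are incompressible in $N$.

Let $\wt N$ be the universal covering of $N$, with the lifted foliation. Its
blocks and walls are the components of the preimages of those of $N$. They
inherit the notions of depth, upper wall and lower wall; a block may now have
many upper walls. Each block of $\wt N$ is a universal covering of a block of
$N$. Each wall separates $\wt N$, being a closed connected two-sided
hypersurface in a simply connected manifold.

\section{Reduction of the Main Theorem to a single block}

\subsection{Leafwise paths in a block}

\begin{teo}\label{blockthm}
There are $\delta,\alpha\in(0,1)$ such that the following holds for every block
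$\wt\B$ of $\wt N$ and every leafwise path $\gamma$ in $\wt\B$ with
$\|\gamma\|\le\delta$.
\begin{enumerate}[(a)]
\item If $\gamma$ is a loop, it is leafwise contractible in $\wt\B$.
\item If both ends of $\gamma$ lie on one wall $W$, then $\gamma$ is leafwise
homotopic in $\wt\B$ to a path $\gamma'$ in $W$ with
$\|\gamma'\|\le\|\gamma\|^\alpha$.
\item If moreover $W$ is a lower wall of $\wt\B$, one can achieve
$\|\gamma'\|\le\|\gamma\setminus Z\|^\alpha$, where $Z$ is the union of the
other lower walls of $\wt\B$.
\end{enumerate}
\end{teo}

We assume this theorem until the end of the section. With (b) alone, the loss of
height would depend on how far a loop travels in $\wt N$. Assertion (c) makes it
depend only on the finite tree of blocks of $N$.

\subsection{Removing excursions}
Let $d$ be the largest depth of a block. Put
\[
h_k:=\eta^{\alpha^k},\qquad\text{so that}\quad h_0=\eta,\quad h_{k+1}=h_k^\alpha,
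\]
and take $\eta$ so small that $h_0<h_1<\dots<h_{2d}\le\delta$.

Let $\gamma$ be a smooth leafwise loop in $\wt N$ with $\|\gamma\|\le\eta$,
transverse to the walls and based outside them. It crosses walls finitely many
times. An \textbf{excursion based on a wall} $W$ is a subarc of $\gamma$ that
has both ends on $W$ and does not meet $W$ in between. As $W$ separates, the
excursion begins and ends in the same block $\wt\B$ adjacent to $W$. It is
\textbf{ascending} if $W$ is a lower wall of $\wt\B$, and \textbf{descending} if
$W$ is an upper wall of $\wt\B$. When $W$ lies between the depths $j-1$ and $j$,
we define the \textbf{rank} of the excursion to be
\[
j\quad\text{if it is ascending},\qquad 2d+1-j\quad\text{if it is descending}.
\]
Ranks lie between $1$ and $2d$.

\begin{lema}\label{excursion}
An excursion of rank $k$ based on $W$ is leafwise homotopic in $\wt N$ to a path
in $W$ of height at most $h_k$.
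\end{lema}

\begin{proof}
We argue for all ranks at once, by induction on the number of times the
excursion $\beta$ meets walls. Let $\wt\B$ be the block in which it begins, and
let $i$ be the depth of $\wt\B$. Whenever $\beta$ leaves $\wt\B$, it has to
return through the same wall. So $\beta$ consists of arcs in $\wt\B$ and of
shorter excursions, possibly none, that leave $\wt\B$ through walls other than
$W$. Among these,
\begin{itemize}
\item those leaving through an upper wall are ascending, of rank $i$;
\item those leaving through a lower wall are descending, of rank $2d-i$.
\end{itemize}
Replace each of them by the path given by the induction hypothesis. We obtain a
leafwise path $\beta'$ in $\wt\B$ with $\|\beta'\|\le h_{2d}\le\delta$, to which
(\ref{blockthm}) applies.

If $\beta$ is descending, then $k=2d+1-i$. Since $i\le 2d-i=k-1$, we have
$\|\beta'\|\le h_{k-1}$, and (b) concludes.

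If $\beta$ is ascending, then $k=i+1$. The paths that replace the descending
excursions lie in $Z$. Hence $\|\beta'\setminus Z\|\le h_i=h_{k-1}$, and (c)
concludes.
\end{proof}

\subsection{Proof of the Main Theorem}
Take $\eta\le\eta_0$ as above, and small enough for (\ref{inN}). Assertion (3)
is clear. Assertion (1) holds because $T_\eta^*$ is the restriction of the
bundle $T^*_{\eta_0}$ to a smaller punctured disc.

For (2), consider a loop in a leaf $L$ of $T_\eta^*$ that contracts in
$T_\eta^*$. After a small deformation in $L$, it is smooth, transverse to the
walls and based outside them. It contracts in $N$, so it lifts to a loop
$\gamma$ in $\wt N$. This loop consists of arcs in the block of its base point
and of excursions based on the walls of that block. By (\ref{excursion}),
$\gamma$ is leafwise homotopic to a loop of height at most $\delta$ inside the
block. By (a), it is leafwise contractible.

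The original loop thus contracts in the leaf of $\BB_2\setminus S$ that contains
$L$. Apply (\ref{max}) with
\[
u(z)=\max\bigl(|f(z)|-\eta,\ |z|-\varepsilon_0\bigr),
\]
where $\varepsilon_0$ is the radius of $\BB$. Since $\{u<0\}=T_\eta$, the loop
contracts in $L$.\qed

\begin{obs}\label{balls}
Let $\BB'$ be a ball centred at $0$, of radius $r$, contained in such a tube
$T_\eta$. Taking $u(z)=|z|-r$ in the last step shows that the leaves of
$\BB'\setminus S$ are incompressible in $\BB'\setminus S$.
\end{obs}

It remains to prove (\ref{blockthm}). Deck transformations preserve heights, and
$N$ has finitely many blocks. So it is enough to find $\delta$ and $\alpha$ for
one block of $\wt N$ at a time.

\section{Seifert blocks}

In this section $\wt\B$ is the universal covering of a block $\B_D$, and the
notation is that of (\ref{blocks}). We divide $\wt\B$ into a tree of cells whose
low leaves are discs, and then follow a leafwise path from cell to cell.

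\subsection{Tiles, cells and plaques}
Let $\wh\Sigma\to\Sigma_D$ be the Galois covering with group $G$. Its boundary
components above $c_j$ are circles of degree $p_j$ if $c_j$ carries a cap.
Otherwise they are lines; for $j=0$ this is (\ref{infinite}).

The preimage $\wt P$ of $P_D$ in $\wt\B$ is connected, and its fundamental group
is the kernel of $\pi_1(P_D)\to\pi_1(\B_D)$. By (\ref{blocks}), this kernel
projects onto $\pi_1(\wh\Sigma)$. Hence $\pi_D$ lifts to a fibration with
connected fibres
\[
\wh\pi:\wt P\longrightarrow\wh\Sigma .
\]
Every wall of $\wt\B$ is thus the full preimage of a boundary line. The preimage
of a boundary circle is the face along which one lifted cap is attached. By
(\ref{cap})(ii), this lifted cap has no other face.

Choose disjoint arcs $\sigma_1,\dots,\sigma_n$ in $\Sigma_D$, where $\sigma_j$
joins $c_j$ to $c_0$ through the interior. When $c_j$ carries a cap, replace
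$\sigma_j$ by the frontier of a thin neighbourhood of $c_j\cup\sigma_j$. This is
an arc with both ends on $c_0$ that goes once around $c_j$. Cutting $\Sigma_D$
along the $n$ arcs leaves one disc, and one annulus around each circle that
carries a cap. The lifts of the arcs to $\wh\Sigma$ are the \textbf{cuts}.

\begin{lema}\label{cuts}
Each cut separates $\wh\Sigma$, and meets each boundary line at most once.
\end{lema}

\begin{proof}
The group $\pi_1(\wh\Sigma)$ is generated by loops freely homotopic to boundary
circles, and these circles miss the cuts. So every loop has even intersection
number with a given cut, which therefore separates.

If a cut had both ends on one line, it would lift the arc around some $c_j$
carrying a cap. A conjugate of $a_j$ would then be a power of $a_0$ in $G$. This
is impossible, since $a_j$ has finite order $p_j\ge2$ and
$\langle a_0\rangle\cong\Z$.
\end{proof}

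The cuts divide $\wh\Sigma$ into compact \textbf{tiles}, finite in number modulo
$G$. By (\ref{cuts}) their adjacency graph is a tree. A tile is either a disc or
an annulus around a boundary circle of $\wh\Sigma$. The \textbf{cell} of a tile
is its preimage under $\wh\pi$, together with the attached lifted cap if the
tile is an annulus. The cells form a locally finite closed cover of $\wt\B$. Two
of them meet only if their tiles share a cut $\sigma$. They then meet along
$\wh\pi^{-1}(\sigma)$, and this set separates $\wt\B$.

\begin{lema}\label{plaque}
The leaf of a cell through a low point is a controlled closed disc, and
$\wh\pi$ maps its intersection with $\wt P$ homeomorphically onto the tile. The
constants do not depend on the cell.
\end{lema}

We call these leaves \textbf{plaques}.

\begin{proof}
If the tile is a disc, this is (\ref{lift}). Suppose that it is an annulus. If
the point is not in the cap, join it to the cap by lifting a radial segment of
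the annulus. By (\ref{cap}) we reach a controlled disc of the cap. Its boundary
has degree $p_j$ over $c_j$, so it maps homeomorphically onto the boundary
circle of $\wh\Sigma$. Lifting all the radial segments from this boundary
extends the disc by a controlled section over the annulus. The constants are
uniform because there are finitely many cells up to deck transformations.
\end{proof}

\subsection{The disc containing a leafwise path}

\begin{lema}\label{disc}
Let $\gamma$ be a low leafwise path in $\wt\B$, and let $C_1,\dots,C_r$ be the
cells it meets. Then $\gamma$ lies in a leafwise closed disc
$\Delta\subset C_1\cup\dots\cup C_r$ such that each $\Delta\cap C_i$ is a single
plaque.
\end{lema}

\begin{proof}
Number the cells in the order of the times $0=t_1\le t_2\le\dots\le t_r$ at
which $\gamma$ first meets them. Let $\Delta_i$ be the plaque of $C_i$ through
$\gamma(t_i)$. We show by induction on $i$ that
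$\Delta_1\cup\dots\cup\Delta_i$ is a disc whose intersection with $C_j$ is
$\Delta_j$ for all $j\le i$. Such a disc is a whole leaf of
$C_1\cup\dots\cup C_i$, so it contains $\gamma$ for as long as $\gamma$ remains
in this union. The case $i=r$ therefore proves the lemma.

Assume the claim for $\Delta':=\Delta_1\cup\dots\cup\Delta_{i-1}$. Then
$\gamma(t_i)\in\Delta'$. As the cells form a tree, $C_i$ meets
$C_1\cup\dots\cup C_{i-1}$ in the preimage of a single cut $\sigma$. Both
$\Delta'$ and $\Delta_i$ meet this preimage exactly along the leafwise lift of
$\sigma$ through $\gamma(t_i)$. So $\Delta'\cup\Delta_i$ consists of two discs
glued along a boundary arc, and the claim holds for $i$.
\end{proof}

\begin{proof}[Proof of (\ref{blockthm}) for a Seifert block]
Assertion (a) follows at once from (\ref{disc}).

Suppose that the ends of $\gamma$ lie on the wall $W=\wh\pi^{-1}(\ell)$, and let
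$I$ be the segment of the line $\ell$ between their projections. By
(\ref{cuts}), a cut $\sigma$ that meets $I$ either contains an end of $I$ or
separates the two ends in $\wh\Sigma$. In both cases $\gamma$ passes through a
point $m_\sigma\in\wh\pi^{-1}(\sigma)$. Let $M$ be the set consisting of these
points $m_\sigma$ and of $\gamma(0)$.

Every point of $I$ lies in a tile that borders one of these cuts or contains
$\wh\pi(\gamma(0))$. The cell of this tile contains a point $m\in M$. So it is
one of the cells of (\ref{disc}), and $\Delta$ meets it in the plaque through
$m$. It follows that $I$ lifts to a path $\gamma'$ in $\Delta\cap W$ with the
same ends as $\gamma$. The two paths are homotopic in the disc $\Delta$.
Moreover $\gamma'$ is covered by plaques through points of $M$, so
(\ref{plaque}) gives
\[
\|\gamma'\|\le\|M\|^\alpha .
\]
As $M$ lies on $\gamma$, this proves (b).

Finally, suppose that $W$ is a lower wall. A cut that meets $\ell$ then has its
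other end above $c_0$, and has no further point on $\partial\wh\Sigma$. Its
preimage meets no lower wall other than $W$. Thus $M\subset\gamma\setminus Z$,
which proves (c).
\end{proof}

\section{Corner blocks}

Put $x=e^z$ and $y=e^w$. The universal covering of $K_s$ is the convex set
\[
\wt\B=\{(z,w)\in\C^2:\ \re z\le0,\ \re w\le0,\ \re(z+w)<0\}.
\]
It has just two walls, given by $\re z=0$ and by $\re w=0$. One is upper and the
other is lower. So $Z$ is empty, and we need only prove (a) and (b) of
(\ref{blockthm}).

\subsection{Corners that are not nodes}
Slide each point of a low leafwise path along its orbit (\ref{collar}) until it
reaches a chosen wall. This is a leafwise deformation. It is controlled and it
fixes the points of that wall, which gives (b).

In the same way, a low leafwise loop can be deformed into the wall $\re z=0$.
The leaves of this wall are the real orbits of $iX$, along which $\im z$ is
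strictly increasing. They are therefore intervals, which gives (a).

\subsection{Nodes}
The leaves are the intersections of $\wt\B$ with the complex lines
$w=\lambda z+c$. They are convex, which gives (a). A leafwise path with both
ends on one wall is leafwise homotopic to the straight segment between its ends,
and this segment lies in the wall. Since $\lambda$ is real and non-zero, both
$\re z$ and $\re w$ are constant on the segment. Its height is thus at most a
fixed multiple of the height of its ends, which gives (b).

This completes the proof of (\ref{blockthm}), and with it that of the Main
Theorem.\qed

\begin{thebibliography}{99}

\bibitem{CLS} \textsc{C. Camacho, A. Lins Neto, P. Sad}, \textit{Topological
invariants and equidesingularization for holomorphic vector fields},
J. Differential Geom. \textbf{20} (1984), 143--174.

\bibitem{CS} \textsc{C. Camacho, P. Sad}, \textit{Invariant varieties through
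singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982),
579--595.

\bibitem{Il} \textsc{Yu. S. Ilyashenko}, \textit{Foliations by analytic curves}
(in Russian), Mat. Sb. \textbf{88} (1972), 558--577.

\bibitem{MM1} \textsc{D. Mar\'{\i}n, J.-F. Mattei}, \textit{Incompressibilit\'e
des feuilles de germes de feuilletages holomorphes singuliers}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{41} (2008), 855--903; arXiv:math/0612143.

\bibitem{MM2} \textsc{D. Mar\'{\i}n, J.-F. Mattei}, \textit{Topology of singular
holomorphic foliations along a compact divisor}, J. Singul. \textbf{9} (2014),
122--150.

\bibitem{MMS} \textsc{D. Mar\'{\i}n, J.-F. Mattei, \'E. Salem}, \textit{Topology
of singular foliation germs in $\C^2$}, in Handbook of Geometry and Topology of
Singularities V: Foliations, Springer (2024), 167--216.

\bibitem{MaMo} \textsc{J.-F. Mattei, R. Moussu}, \textit{Holonomie et
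int\'egrales premi\`eres}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{13} (1980),
469--523.

\bibitem{Mi} \textsc{J. Milnor}, \textit{Singular points of complex
hypersurfaces}, Ann. of Math. Studies \textbf{61}, Princeton University Press
(1968).

\bibitem{Mu} \textsc{D. Mumford}, \textit{The topology of normal singularities
of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES
\textbf{9} (1961), 5--22.

\bibitem{Sei} \textsc{A. Seidenberg}, \textit{Reduction of singularities of the
differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968),
248--269.

\bibitem{Ser} \textsc{J.-P. Serre}, \textit{Trees}, Springer (1980).

\bibitem{Te} \textsc{L. Teyssier}, \textit{Germes de feuilletages pr\'esentables
du plan complexe}, Bull. Braz. Math. Soc. \textbf{46} (2015), 275--329;
arXiv:1303.2866.

\end{thebibliography}
\end{document}
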